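# Universal distances in sets of large Hausdorff content: sharp endpoints and sharp codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pramanik and Raani proved that two subsets of $[0,1]^d$ of nearly full $(d-\varepsilon)$-dimensional dyadic Hausdorff content realize every distance in a fixed interval, if $\varepsilon$ is small. Their $\varepsilon$ is exponentially small in $d$. We show that $\varepsilon$ can be proportional to $d$. In each fixed dimension we determine both endpoints of the interval up to constant factors, for every content above $1/2$. We also determine, uniformly in $d$, the order of the codimension at which a prescribed distance can first be avoided.

## 1. Introduction

Throughout, $d\ge2$, $Q_0=[0,1]^d$, $0<\varepsilon<d$, $s=d-\varepsilon$ and $\theta=1-\rho\in(0,1]$. Put
$$\mathcal H^s_\infty(E)=\inf\sum_i\ell(Q_i)^s,\qquad \Delta(E,F)=\{|x-y|:x\in E,\ y\in F\}.$$
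The infimum is over covers of $E$ by closed dyadic cubes, and $\ell$ denotes side length. The set of *universal distances* is
$$U=U(d,\varepsilon,\theta)=\bigcap\{\Delta(E,F):E,F\subset Q_0\text{ Borel},\ \mathcal H^s_\infty(E),\mathcal H^s_\infty(F)\ge\theta\}.$$
Let $U_1\supset U$ be the same intersection restricted to $E=F$. Both sets grow as $\varepsilon$ or $\rho$ decreases.

### Previous results

For sets of Lebesgue measure above $1/2$, a uniform interval of distances goes back to Boardman [Bo]. Mattila and Sjölin [MS] proved that $\Delta(E,E)$ contains an interval, depending on $E$, when $\dim_H E>(d+1)/2$. OpenAI's recent proof of Falconer's conjecture (see [ILLLR]) gives positive measure when $\dim_H E>d/2$. Neither of these two dimension results locates a prescribed distance.

The best result on $U$ known to me is that of Pramanik and Raani [PR, Theorem 1.1]; see also the lecture notes [Br]. Using the spectral gap method of [KOS], they prove that for $\kappa\in(0,1)$ and sufficiently small $\rho>0$,
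$$U\supset[\rho^{c_0},\rho^{\kappa c_0}]\qquad\text{if }\varepsilon\le \frac{c_0\rho}{\log(1/\rho)},\quad c_0=c_0(d).$$
Their proof requires $\rho,\varepsilon<2^{-d}$.

By rescaling, they deduce a quantitative Mattila–Sjölin theorem [PR, Theorem 1.2], which amounts to saying that $U_1$ contains an interval inside $(0,1)$. In [PR, §11.1] they ask for the sharp endpoints and codimensions. They also ask whether codimension $(d-1)/2$ is admissible in their Theorem 1.2.

### New results

**Theorem 1 (sharp endpoints).** *Fix $d\ge2$ and $\rho_0<1/2$. Let $0\le\rho\le\rho_0$ and $0<\varepsilon\le\varepsilon_0(d,\rho_0)$, and put*
$$a_*=\varepsilon^{1/d}(2-2\rho)^{-1/\varepsilon},\qquad b_*=(\rho+\varepsilon)^{1/d}.$$
*Then, with constants $c_d,C_d>0$ depending only on $d$,*
$$\Big[C_da_*,\ \max\Big\{\tfrac{\sqrt d}{30},\sqrt d-C_db_*\Big\}\Big]\ \subset\ U\ \subset\ \big[c_da_*,\ \sqrt d-c_db_*\big].$$

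For $\rho>1/2$, two opposite slabs of volume $\theta$ are at distance $1-2\theta$, so the left endpoint no longer tends to $0$ with $\varepsilon$.

**Theorem 2 (codimension proportional to $d$).**

*(a) For each $\delta\in(0,1/2]$ there is $K(\delta)$ such that for all $d$, $\varepsilon$ and $\theta$,*
$$U\supset\Big[K(\delta)\sqrt{1+\varepsilon+\log(1/\theta)},\ (1-\delta)\sqrt{d/3}\Big].$$

*(b) If $\varepsilon\ge1$, then $U\subset[\sqrt{\lfloor\varepsilon\rfloor},\sqrt{d/3}+4]$.*

*(c) If $d\ge4$, then $U=\emptyset$ for some $\varepsilon<(d-1)/2$, even when $\theta=1$.*

**Theorem 3 (critical codimension of each distance).** *There is an absolute constant $C$, and for each $\rho<1/2$ a constant $c=c(\rho)>0$, such that the following hold for all $d\ge2$ and $0<t\le\sqrt d/30$.*

*(a) $t\in U$ if $\varepsilon\le c/\log(1+t^{-2})$, and $t\notin U$ if $\varepsilon\ge C/\log(1+t^{-2})$.*

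*(b) $t\in U_1$ if $\varepsilon\le cd/\log(\sqrt d/t)$, and $t\notin U_1$ if $\varepsilon\ge 4d/\log(\sqrt d/t)$.*

Consequently, uniformly for $\rho\le1/4$, the largest codimension that allows a universal interval has the following order.

- It is of order $d$ for two sets, if the interval is unrestricted.
- It is of order $1$ for two sets, if the interval must lie in $(0,1)$ as in [PR, Theorem 1.1].
- It is of order $d/\log d$ in [PR, Theorem 1.2]. The interval $[1/60,1/30]$ works for $\varepsilon\le c'd/\log d$. For $d\ge900$, no $t\in(0,1)$ works for $\varepsilon\ge8d/\log d$.

In particular, the question about $(d-1)/2$ has a negative answer for all large $d$. For a single set in small dimensions I do not settle it.

### Ideas used

The proof of Theorem 2(a) follows the plan of Frankl and Rödl [FR]: widen one forbidden value to an interval, then apply concentration of measure. Here the widening comes from Taylor's theorem and a quantitative form of the smoothness of the distance density found in [MS]. The concentration step uses the transportation method of Marton and Talagrand [T].

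The smoothing and compactness steps in Theorem 1 are in the spirit of [Bou] and [Bu]. The sharp endpoint comes from an exact tiling by translations, a stability estimate, and a count over scales.

## 2. Preliminaries

A *flow* is a dyadic martingale $f=(f_k)_{k\ge0}$ on $Q_0$, extended by zero outside $Q_0$, such that
$$0\le f_k\le2^{k\varepsilon}.$$
Here $f_k$ is constant on the cubes of generation $k$, which have side $2^{-k}$. The *mass* of $f$ is $\int f_0\le1$.

The measures $f_k\,dx$ converge weakly to a measure $\mu_f$. Every closed generation $k$ cube on which $f_k>0$ meets $\operatorname{supp}\mu_f$. We say that $f,g$ *avoid* $t$ if $t\notin\Delta(\operatorname{supp}\mu_f,\operatorname{supp}\mu_g)$.

We need Frostman's lemma with constant one.

**Lemma 4.** *If $E\subset Q_0$ is Borel and $0<\alpha<\mathcal H^s_\infty(E)$, there is a flow $f$ of mass $\alpha$ with $\operatorname{supp}\mu_f\subset E$.*

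*Proof.* Let $\Pi:(\{0,1\}^d)^{\mathbb N}\to Q_0$ be the binary coding map. Define a content $h$ on the coding space using covers by cylinders, where a cylinder of length $k$ costs $2^{-ks}$. Then $h(\Pi^{-1}E)\ge\mathcal H^s_\infty(E)$.

The content of a Borel set is the supremum of the contents of its compact subsets (Choquet capacitability; see [BP, Appendix B]). So there is a compact $K\subset\Pi^{-1}E$ with $h(K)>\alpha$. By subadditivity, we can distribute mass $\alpha$ down the tree so that each cylinder $w$ of length $k$ receives at most $h(K\cap w)\le2^{-ks}$. This defines a flow whose limit is supported on $\Pi(K)$. ∎

**Rescaling.** Let $Q$ have generation $n$, and let $S_Q:Q_0\to Q$ be the natural similarity. Then $f^Q_k=2^{-n\varepsilon}f_{n+k}\circ S_Q$ is a flow. If $f,g$ avoid $t$, then $f^Q,g^Q$ avoid $2^nt$. We write $a_Q,b_Q$ for the masses of $f^Q,g^Q$. If $f$ has mass $\alpha$, the average of $a_Q$ over generation $n$ is $\alpha2^{-n\varepsilon}$.

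**Lower bounds for content.** Call a measure $\lambda$ *admissible* if $\lambda(Q)\le\ell(Q)^s$ for all closed dyadic cubes. Then $\mathcal H^s_\infty(E)\ge\lambda(E)$. In particular, if $E$ is invariant under each reflection $x_i\mapsto1-x_i$, then
$$\mathcal H^s_\infty(E)\ge\min(1,4^\varepsilon|E|).\tag{1}$$
Indeed, the uniform measure on $E$ with this total mass has density at most $4^\varepsilon$, and it gives equal mass to all cubes of generation one.

## 3. Proof of Theorem 2(a)

By Lemma 4 with $\alpha=\theta/2$, it suffices to prove the following and then enlarge $K$.

**Proposition 5.** *For $\delta\in(0,1/2]$ there is $K=K(\delta)\ge5$ such that two flows of mass at least $\alpha>0$ cannot avoid $t$ if*
$$K\sqrt H\le t\le(1-\delta)\sqrt{d/3},\qquad H=1+\varepsilon+\log(1/\alpha).$$

*Proof.* In this proof $C$ denotes absolute constants. Suppose that $f,g$ avoid $t$. We may assume that both have mass exactly $\alpha$. Put $\mu=\mu_f/\alpha$, $\nu=\mu_g/\alpha$ and $\tau=t/\sqrt d<1$. Since $H\le\tau^2d/K^2$,
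$$d\ge K^2\ge25,\qquad\varepsilon\le d/8,\qquad\alpha^{-1}\le e^d,\qquad\tau^{-\varepsilon}\le e^d.$$
For $0<\kappa\le1$, let
$$\Omega_\kappa=\{(x,y):\big||x-y|^2-t^2\big|\le\kappa t^2\}.$$

**Step 1: widening the gap.** We claim that, with an absolute constant $C_1\ge1$,
$$(\mu\times\nu)(\Omega_\kappa)\le(C_1\tau\kappa^{1/4})^d.\tag{2}$$

For $0<r\le1$, choose a dyadic length $\ell\in(r/2,r]$. On the line, $y\mapsto e^{-\pi(x-y)^2/r^2}$ has integral $r$ and total variation $2$. Its suprema over the dyadic intervals of length $\ell$ therefore sum to at most $r/\ell+2$. Taking products over the coordinates,
$$\begin{aligned}\int|\hat\mu(\zeta)|^2e^{-\pi r^2|\zeta|^2}d\zeta&=r^{-d}\iint e^{-\pi|x-y|^2/r^2}d\mu(x)\,d\mu(y)\\&\le r^{-d}\alpha^{-1}\ell^s(r/\ell+2)^d\le3^d\alpha^{-1}(2/r)^\varepsilon.\end{aligned}\tag{3}$$
The same bound holds for $\nu$.

Put $u(x,y)=\pi|x-y|^2/\tau^2$, and let $m$ be the image under $u$ of the measure $e^{-u}\,d\mu\,d\nu$. For real $\xi$, set $z=1+i\xi$ and $r=\tau/|z|$. The Fourier transform of $e^{-\pi z|x|^2/\tau^2}$ has modulus $\tau^d|z|^{-d/2}e^{-\pi r^2|\zeta|^2}$. By Cauchy–Schwarz and (3),
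$$\Big|\int e^{-i\xi u}\,dm(u)\Big|\le(C\tau)^d|z|^{-d/2+\varepsilon}\le(C\tau)^d|z|^{-3d/8}.$$

Let $N=\lceil d/4\rceil$. Since $N-3d/8\le-2$, Fourier inversion shows that $m$ has an $N$ times continuously differentiable density $\phi$, with $\|\phi^{(N)}\|_\infty\le(C\tau)^d$.

The distance set of the two supports is compact and omits $t$. Hence $\phi$ vanishes on a neighbourhood of $\pi d$. For $|u-\pi d|\le\pi\kappa d$, Taylor's theorem gives
$$\phi(u)\le(C\tau)^d\frac{(\pi\kappa d)^N}{N!}\le(C\tau)^d(4\pi e\kappa)^N.$$
Integrating $e^u\phi(u)$ over this interval proves (2).

**Step 2: transport to Lebesgue measure.** Let $W_2$ be the quadratic Wasserstein distance. Talagrand's inequality [T] states that $W_2(h\gamma,\gamma)^2\le2\int h\log h\,d\gamma$, where $\gamma$ is the standard Gaussian measure and $h$ is a probability density with respect to $\gamma$. The normal distribution function is $(2\pi)^{-1/2}$-Lipschitz. Applying it in each coordinate gives
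$$W_2(h\,dx,dx)^2\le\int h\log h$$
for probability densities $h$ on $Q_0$.

Let $\mu_k=f_k/\alpha$. Apply this inequality, rescaled, in each cube of generation $k$. Since $\int\mu_{k+1}\log\mu_k=\int\mu_k\log\mu_k\ge0$,
$$W_2(\mu_{k+1},\mu_k)^2\le4^{-k}\int\mu_{k+1}\log\frac{\mu_{k+1}}{\mu_k}\le4^{-k}\int\mu_{k+1}\log\mu_{k+1}\le4^{-k}(k+1)H.$$
The triangle inequality gives $W_2(\mu,dx)\le4\sqrt H$, and likewise for $\nu$.

**Step 3: a random step of length about $t$.** Fix an integer $q=q(\delta)$ with $1/(6q^2)\le\min(1/48,\delta/3)$. Let $n$ be the largest integer with $n\tau\le(1-\delta)/\sqrt3$. Then $1/48\le(n\tau)^2\le(1-\delta)/3$.

Choose one of $q$ equal subintervals of $[0,1]$ uniformly at random, and choose $V,V'$ independently and uniformly in it. The pairs $(V,V')$ and $(V,1-V')$ have uniform marginals and joint densities at most $q$. Their mean square differences are $1/(6q^2)$ and $1/3-1/(6q^2)$. So some mixture of the two laws has mean square difference $(n\tau)^2$.

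Shrink this mixture into one of $n$ equal subintervals of $[0,1]$, chosen uniformly at random. The resulting pair has uniform marginals and joint density at most $qn\le q/\tau$. Its difference has mean square $\tau^2$ and modulus at most $1/n\le7\tau$.

Taking $d$ independent copies gives uniform points $Z,Z'\in Q_0$ with joint density at most $(q/\tau)^d$, and
$$\mathbb E|Z-Z'|^2=t^2,\qquad\operatorname{Var}\big(|Z-Z'|^2\big)\le49t^4/d.$$

**Step 4: comparison.** Use the optimal couplings from Step 2 to generate $X\sim\mu$ from $Z$ and $Y\sim\nu$ from $Z'$, independently given $(Z,Z')$. Because of the bound on the density of $(Z,Z')$, the law of $(X,Y)$ is at most $(q/\tau)^d\,\mu\times\nu$.

Fix $\kappa=(4qC_1)^{-4}$. Then (2) gives $\mathbb P((X,Y)\in\Omega_\kappa)\le4^{-d}$.

On the other hand, the inequalities of Markov and Chebyshev give
$$\mathbb P\Big(|X-Z|+|Y-Z'|>\frac{\kappa t}{10}\Big)\le\frac{80}{\kappa K},\qquad\mathbb P\Big(\big||Z-Z'|-t\big|>\frac{\kappa t}{10}\Big)\le\frac{4900}{\kappa^2K^2}.$$
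Outside these two events, $(X,Y)\in\Omega_\kappa$. For $K$ large in terms of $\delta$, this happens with probability at least $1/2$, a contradiction. ∎

## 4. The first inclusion in Theorem 1

In this section constants may depend on $d$, and $\varepsilon\le1/8$.

### 4.1 Smoothing

Let $\sigma$ be normalized surface measure on the unit sphere, and define the symmetric form
$$\Lambda_t(u,v)=\iint u(x)v(x+t\omega)\,dx\,d\sigma(\omega).$$
In this subsection $t\ge1/32$. The standard decay of $\hat\sigma$ then gives $|\hat\sigma(t\xi)|\le C(1+|\xi|)^{-1/2}$.

If $u$ has mean zero on every cube of generation $j$, the Poincaré inequality and duality give $\|u\|_{H^{-1}}\le C2^{-j}\|u\|_2$. Hence $\|u\|_{H^{-1/2}}\le C2^{-j/2}\|u\|_2$, and so $|\Lambda_t(u,v)|\le C2^{-j/2}\|u\|_2\|v\|_2$.

Telescoping, we obtain for dyadic martingales $(u_j),(v_j)$ and $m\ge k$
$$|\Lambda_t(u_m,v_m)-\Lambda_t(u_k,v_k)|\le C\sum_{j\ge k}2^{-j/2}\big(\|u_{j+1}-u_j\|_2\|v_{j+1}\|_2+\|u_j\|_2\|v_{j+1}-v_j\|_2\big).\tag{4}$$
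By orthogonality, $\|u_{j+1}-u_j\|_2\le\|u_{j+1}-u_0\|_2\le\|u_{j+1}\|_2$. A flow $f$ of mass $a$ satisfies
$$\|f_j\|_2^2\le2^{j\varepsilon}a,\qquad\|f_j-f_0\|_2^2+\|f_j-f_0\|_1\le3(2^{j\varepsilon}-a)\le C2^{j/4}(1-a+\varepsilon).\tag{5}$$

If $f,g$ avoid $t$, then $\Lambda_t(f_m,g_m)=0$ for all large $m$. Therefore
$$\Lambda_t(f_k,g_k)\le C2^{-k/4}\qquad\text{for all }k\ge0.\tag{6}$$

**Lemma 6.** *There are $\delta_0,\gamma>0$, depending only on $d$, with the following property. Let $\varepsilon\le\delta_0$ and $t\in[1/32,1/16]$. Let $f,g$ be flows of masses $a\ge1-\delta_0$ and $b$.*

*(i) If $f,g$ avoid $t$, then $b\le C(1-a+\varepsilon)^{1+\gamma}$.*

*(ii) If $b\ge1-\delta_0$, then $f$ and the translate of $g$ by a coordinate vector $\pm e_i$ do not avoid $t$.*

*Proof.* (i) Put $\eta=1-a+\varepsilon\le2\delta_0$. For large $m$,
$$0=a\Lambda_t(1_{Q_0},g_m)+\Lambda_t(f_m-f_0,g_m).$$
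A sphere of radius $t$ centred in $Q_0$ has at least a $2^{-d}$ fraction inside $Q_0$. So the first term is at least $2^{-d-1}b$.

Apply (4) to $u_j=f_j-f_0$ and $v_j=g_j$. Using (5) and $\|g_k\|_\infty\le2^{kd}b$, we get for every $k$
$$2^{-d-1}b\le C2^{k(d+1)}\eta b+C2^{-k/4}\sqrt{\eta b}.$$
Choose $k$ with $2^k\le\eta^{-1/(2d+2)}<2^{k+1}$. The first term on the right is at most $C\eta^{1/2}b$, and it can be absorbed if $\delta_0$ is small. This proves (i) with $\gamma=1/(4d+4)$.

(ii) Let $\tilde g$ be the translate. By (4) with $k=0$ and (5), for every $m$,
$$\Lambda_t(f_m,\tilde g_m)\ge ab\,\Lambda_t(1_{Q_0},1_{Q_0\pm e_i})-C\sqrt{\delta_0}.$$
This is positive if $\delta_0$ is small. ∎

### 4.2 An exact inequality for Lebesgue measure

**Lemma 7.** *Let $0<t\le\max(1/16,\sqrt d/30)$, and let $A,B\subset Q_0$ be measurable with $\Lambda_t(1_A,1_B)=0$. Then $|A|+|B|\le1$. If $t\le1/16$ and equality holds, then $A$ or $B$ is null.*

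*Proof.* We ignore null sets. The function $v\mapsto|A\cap(B-v)|$ is continuous and nonnegative, so
$$|A\cap(B-v)|=0\qquad\text{whenever }|v|=t.\tag{7}$$

*The tiling.* We construct a bijection $T$ of $Q_0$ that is a translation by a vector of length $t$ on each of finitely many pieces.

First let $d=2$ and $t\le1/16$. In units where $t=1$, the square has side $L\ge16$. Cut it into $\lfloor L/2\rfloor^2$ squares of side $2+w$, where $0\le w<1/4$. In $[0,2+w]^2$, let $T$ exchange the strips
$$P_1=[w,w+1]\times[0,2+w],\qquad P_2=P_1+e_1.$$
Let it also exchange $[0,w]\times[w,w+1]$ with its translate by $e_2$. Only $W=[0,w]^2$ is left over.

Put $p=(\cos15^\circ,\sin15^\circ)$ and $p'=(\sin15^\circ,\cos15^\circ)$, so that $|p-p'|=1$. Since $\sin15^\circ>1/4$, the squares $W+p$ and $W+p'$ are disjoint subsets of $P_1$. Redefine $T$ on five squares by the cycle
$$W\to W+p\to W+p+e_1\to W+p'+e_1\to W+p'\to W.$$

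For general $d$ and $t\le1/16$, apply this map in the first two coordinates. For $1/16<t\le\sqrt d/30$, apply it with step $t/\sqrt{\lfloor d/2\rfloor}<1/16$ in each of $\lfloor d/2\rfloor$ pairs of coordinates.

The map $T$ preserves measure, and $T(A)\cap B$ is null by (7). Hence $|A|+|B|\le1$.

*The equality case.* Suppose that $t\le1/16$ and $|A|+|B|=1$. Then $T(A)=Q_0\setminus B$ and $T(B)=Q_0\setminus A$. So $T$ exchanges
$$I=A\cap B\qquad\text{and}\qquad I'=Q_0\setminus(A\cup B).$$
In particular, neither set meets the cycles of length five.

We show that $I$ is null, working in the first two coordinates and in the units above. Consider the unit vectors $v,v'$ at angles $\vartheta\pm30^\circ$, where $30^\circ\le\vartheta\le150^\circ$. Their second coordinates lie in $[0,1]$. Their first coordinates differ by $\sin\vartheta$, and the average of these ranges over $[-3/4,3/4]$.

Every point of $[0,2+w]^2$ is at distance less than $3/4$ from the vertical midline of $P_1$ or of $P_2$. So for almost every $x$ we can choose $\vartheta$, a rational number of degrees, such that $x+v$ and $x+v'$ lie in the same strip $P_i$. If necessary we reflect both vectors in the horizontal axis.

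Only countably many pairs $v,v'$ occur. By (7), for almost every $x\in I$ both $x+v$ and $x+v'$ lie in $I'$, and hence outside the five-cycles. Therefore $T$ moves both by the same vector. Their images lie in $I=A\cap B$ and differ by the unit vector $v'-v$. By (7), this happens only for a null set of $x$. Thus $I$ is null and $B=Q_0\setminus A$.

Return to the original units. Now (7) says that for each $|v|=t$ we have $1_A(x)=1_A(x+v)$ for almost every $x\in Q_0\cap(Q_0-v)$. Every vector of length at most $2t$ is a sum of two vectors of length $t$. Hence $1_A$ is almost everywhere constant on $[t,1-t]^d$. Translations by $\pm te_i$ extend this to $Q_0$. ∎

**Lemma 8.** *For each $\delta>0$ there is $c(\delta)>0$ with the following property. Let $\varepsilon\le c(\delta)$, and let flows of masses $a,b$ avoid $t\ge1/32$.*

*(i) If $t\le\sqrt d/30$, then $a+b\le1+\delta$.*

*(ii) If $t\le1/16$ and $\max(a,b)\le1-\delta$, then $a+b\le1-c(\delta)$.*

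*Proof.* Otherwise take a sequence of counterexamples with $c(\delta)$ replaced by numbers tending to $0$. Pass to a subsequence along which $t$ and every $f_k,g_k$ converge. Keep the names $t,a,b$ for the limits.

The limiting martingales take values in $[0,1]$, so they converge in $L^2$ to functions $u,v$. By (6), $\Lambda_t(u,v)=0$. Lemma 7 applies to $A=\{u>0\}$ and $B=\{v>0\}$, which satisfy $|A|\ge a$ and $|B|\ge b$.

In case (i) we have $a+b\ge1+\delta$. In case (ii) we have $a+b\ge1$ and $a,b\ge\delta$. Both contradict Lemma 7. ∎

Fix $\alpha_0\in(1/2,1-\rho_0)$. Lemmas 4 and 8(i) show that $U$ contains every $t\in[1/16,\sqrt d/30]$ when $\varepsilon$ is small. It remains to treat the two ends.

### 4.3 The left endpoint

Let $0<t\le1/16$ with $t\notin U$. For each $\alpha\in[\alpha_0,\theta)$ there are flows $f,g$ of mass $\alpha$ that avoid $t$. Choose $n\ge0$ with $2^nt\in(1/32,1/16]$. Call the cubes of generation $n$ *cells*, write $\mathbb E$ for the average over cells, and put
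$$\delta_Q=1-\max(a_Q,b_Q).$$

**A bound in each cell.** There is $u_0\in(0,\delta_0]$, depending only on $d$, such that for small $\varepsilon$
$$1-a_Q-b_Q\ge\psi(\delta_Q)-C\varepsilon,\qquad\psi(x)=\int_0^x\big(1-(v/u_0)^\gamma\big)_+dv.\tag{8}$$

Indeed, if $\delta_Q\le\delta_0$, Lemma 6(i) bounds the left side below by $\delta_Q-C_2\delta_Q^{1+\gamma}-C_2\varepsilon$. Choose $\delta_1\le\delta_0$ with $(1+\gamma)C_2\le\delta_1^{-\gamma}$, and put $u_0=\min(\delta_1,c(\delta_1))$. This gives (8) when $\delta_Q\le\delta_1$. When $\delta_Q>\delta_1$, use Lemma 8(ii) and $\psi\le u_0$.

Averaging (8) gives
$$2\alpha2^{-n\varepsilon}\le1+C\varepsilon-\mathbb E\psi(\delta_Q).\tag{9}$$
Since $\psi\ge0$, it follows that $2^{-n}\le e^C(2\alpha_0)^{-1/\varepsilon}$. In particular, $2^{-nd}\le\varepsilon$ when $\varepsilon$ is small.

**A count over scales.** We claim that for $0<u\le u_0$,
$$\mathbb E\min(\delta_Q,u)\ge\frac\varepsilon d\log\frac u\varepsilon-C\varepsilon.\tag{10}$$
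This is trivial if $u\le\varepsilon$. Otherwise let $J$ be the largest integer with $2^{Jd}\varepsilon\le u$. Then $0\le J\le n$ and $(J\varepsilon)^2\le C\varepsilon$.

Call a cell *bad* if $\delta_Q>u$, and let $\beta$ be the proportion of bad cells. Let $h(Q)$ be the number of $j\in\{1,\dots,J\}$ for which the $j$-th ancestor of $Q$ contains no bad cell. Then
$$\mathbb Eh\ge J-\beta\sum_{j=1}^J2^{jd}\ge J-\frac{4\beta u}{3\varepsilon}.$$

Partition the cells that are not bad into maximal dyadic cubes $P$ that contain no bad cell and have side $2^{j-n}$ with $0\le j\le J$. On such a cube $h=j$.

By Lemma 6(ii), applied to cells sharing a face, the same flow attains $\max(a_Q,b_Q)$ throughout $P$. Say it is $f$. The average of $a_Q$ over $P$ is $2^{-n\varepsilon}f_{n-j}|_P\le2^{-j\varepsilon}$. So the average of $\delta_Q$ over $P$ is at least
$$1-2^{-j\varepsilon}\ge j\varepsilon\log2-C\varepsilon.$$
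Each bad cell has $\min(\delta_Q,u)=u$ and $h=0$. Therefore
$$\mathbb E\min(\delta_Q,u)\ge\beta u+\varepsilon\log2\;\mathbb Eh-C\varepsilon\ge\beta u\big(1-\tfrac43\log2\big)+J\varepsilon\log2-C\varepsilon.$$
Since $\frac43\log2<1$ and $2^{(J+1)d}>u/\varepsilon$, this proves (10).

**Conclusion.** We have $\psi(x)=\int_0^{u_0}\min(x,u)\,d\big((u/u_0)^\gamma\big)$. The integrating measure is a probability measure for which $\log u$ is integrable. Integrating (10) and substituting in (9),
$$2\alpha2^{-n\varepsilon}\le1+C\varepsilon-\frac\varepsilon d\log\frac1\varepsilon\le\big(e^C\varepsilon^{1/d}\big)^\varepsilon.$$
Thus $t\le2^{-n}\le e^C\varepsilon^{1/d}(2\alpha)^{-1/\varepsilon}$. Letting $\alpha\uparrow\theta$ gives $t\le e^Ca_*$. Hence $[C_da_*,1/16]\subset U$ for any $C_d>e^C$.

### 4.4 The right endpoint

Put $r=\rho+\varepsilon$. Suppose that $1/16\le t\le\sqrt d-C_dr^{1/d}$ and $t\notin U$. Take flows $f,g$ of mass $1-r$ that avoid $t$. Choose $\ell=2^{-n}$ and $k$ with
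$$2\ell\le1-t/\sqrt d<4\ell,\qquad\varepsilon^{12}/2<2^{-k}\le\varepsilon^{12}.$$
Then $\ell^d\ge(C_d/(4\sqrt d))^dr\ge\varepsilon$ for large $C_d$, and so $k\ge n$.

The complement in $Q_0$ of a generation $n$ cube $Q$ consists of $2^d-1$ cubes from each generation $1,\dots,n$. So
$$\int_Qf_k\ge1-r-(2^d-1)\sum_{j=1}^n2^{-js}\ge\ell^d-Cr.$$
For large $C_d$ and small $\varepsilon$, it follows that
$$\int_Q(1-f_k)_+\le\int_Q(2^{k\varepsilon}-f_k)\le(2^{k\varepsilon}-1)\ell^d+Cr\le2^{-d-2}\ell^d.$$
The same holds for $g$.

Let $v$ be a vector of length $t$ within $\ell$ of $(t/\sqrt d)(1,\dots,1)$. Every coordinate satisfies $|v_i|\le1-\ell$. So there is an axis-parallel cube $R$ of side $\ell$ with $R,R+v\subset Q_0$. Each of these two cubes is covered by at most $2^d$ cubes of generation $n$.

Since $xy\ge1-(1-x)_+-(1-y)_+$ for $x,y\ge0$,
$$\int_Rf_k(x)g_k(x+v)\,dx\ge\ell^d/2.$$
The directions of these vectors $v$ have $\sigma$-measure at least $c\ell^{d-1}$. Hence $\Lambda_t(f_k,g_k)\ge c\ell^{2d-1}\ge c\varepsilon^2$. But (6) bounds this by $C\varepsilon^3$, a contradiction for small $\varepsilon$.

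This completes the proof of the first inclusion in Theorem 1.

## 5. Sharpness in Theorems 1 and 2

### 5.1 The left endpoint in Theorem 1

Choose $\eta=2^{-m}$ with $p=\eta^d\in[4\varepsilon,2^{d+2}\varepsilon)$, and put $J=md$, so that $2^{-J}=p$. For small $\varepsilon$ we have $m\ge2$ and $Jp\le1/6$. Let $r\le2^{-J}$ be a power of two, to be chosen below. A *$j$-cube* is a dyadic subcube of $Q_0$ of side $2^jr$.

For $1\le j\le J$, mark two subcubes of side $2^j\eta r$ in every $j$-cube: a red one at its lowest corner and a blue one at the opposite corner. These are the marks of level $j$. Give each point the colour of the smallest mark containing it. Colour a point in no mark red or blue according as it lies in the left or right half of its $J$-cube.

**Each colour occupies at most a $2^{-j\varepsilon}$ fraction of every $j$-cube, for $1\le j\le J$.** To see this, let $G_i$ be the union of the red marks of level $i$. Membership in $G_i$ means that a block of $m$ consecutive binary digit vectors vanishes.

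Inside a $j$-cube, each $G_i$ with $i\le j$ has relative measure $p$. For $i<i+k\le j$, the set $G_i\cap G_{i+k}$ has relative measure $p2^{-d\min(k,m)}\le p(4^{-k}+p)$. By Bonferroni's inequality, the marks of levels at most $j$ cover a fraction at least
$$jp\,(1-\tfrac13-Jp)\ge jp/2.$$
Reflection in the centre of the $j$-cube preserves the union of these marks and exchanges the colours on it. So each colour occupies a fraction at least $jp/4\ge j\varepsilon$, and therefore at most $1-j\varepsilon\le2^{-j\varepsilon}$. By the same reflection, each colour occupies exactly half of every $J$-cube.

**Separating the colours.** Let $\Gamma$ be the union of the boundaries of all marks and of all left and right halves of $J$-cubes. Its $\eta r$-neighbourhood has volume at most
$$C\sum_{j=1}^Jp2^{-j}+C\eta2^{-J}\le C\varepsilon.$$
Let $E$ and $F$ be the sets of red and of blue points at distance at least $\eta r$ from $\Gamma$. Then $\operatorname{dist}(E,F)\ge2\eta r$. Also $|E|,|F|\ge2^{-1-C_3\varepsilon}$, where $C_3=C_3(d)$ does not depend on $r$.

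Let $r$ be the largest power of two not exceeding $2^{-C_3}(2\theta)^{-1/\varepsilon}$. For small $\varepsilon$ this satisfies $r\le2^{-J}$. The measure $\lambda=\theta|E|^{-1}1_E\,dx$ has density at most $r^{-\varepsilon}$, and it is admissible:

- For cubes of side at most $r$, use the density bound.
- For a $j$-cube with $1\le j\le J$, we have $\lambda(Q)\le r^{-\varepsilon}2^{-j\varepsilon}|Q|=\ell(Q)^s$.
- For larger cubes in $Q_0$, periodicity gives $\lambda(Q)=\theta|Q|$.

The same applies to $F$. So both sets have content at least $\theta$, and their distance is at least $2\eta r\ge c_da_*$.

### 5.2 The right endpoint in Theorem 1

Define $h$ by $(2h)^d=1-\theta4^{-\varepsilon}$, so that $h\ge cb_*$. Let $E$ be the set of points of $Q_0$ with at least one coordinate in $[h,1-h]$. Then $|E|=\theta4^{-\varepsilon}$, so $E$ has content at least $\theta$ by (1). Its diameter is at most
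$$\sqrt{d-1+(1-h)^2}\le\sqrt d-\frac{h}{2\sqrt d}.$$
This completes the proof of Theorem 1. ∎

### 5.3 Proof of Theorem 2(b) and (c)

(b) Two opposite faces of $Q_0$ of codimension $\lfloor\varepsilon\rfloor$ have content $1$, because Lebesgue measure on each face is admissible. Their distance is $\sqrt{\lfloor\varepsilon\rfloor}$.

The squared distance from a uniform point of $Q_0$ to the centre has mean $d/12$ and variance $d/180$. So the central ball of radius $(d/12+\sqrt d)^{1/2}$ covers at least half of $Q_0$. By (1), its intersection with $Q_0$ has content $1$. Its diameter is at most $\sqrt{d/3}+4$.

(c) Take $\varepsilon$ slightly less than $(d-1)/2$, so that $\lfloor\varepsilon\rfloor=\lfloor d/2\rfloor-1\ge1$. By (b), it suffices to find a set of content $1$ and diameter less than $\sqrt{\lfloor\varepsilon\rfloor}$.

For $4\le d\le7$ the unit ball has volume greater than $2$. So some central ball of diameter less than $1$ has volume at least $4^{-\varepsilon}$, and (1) applies.

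For $d\ge8$, apply (1) to the central cube of volume $4^{-\varepsilon}$. As $\varepsilon\uparrow(d-1)/2$, its squared diameter tends to $4^{1/d}d/4<(d-3)/2\le\lfloor\varepsilon\rfloor$. ∎

## 6. Proof of Theorem 3

### 6.1 The distance is attained

Fix $\alpha\in(1/2,\theta)$, and let $K=K(1/10)$ be as in Proposition 5. That proposition then applies to distances up to $\sqrt d/2$. Put
$$\beta=\sqrt{2\alpha}-1\in(0,\alpha),\qquad M=2K\sqrt{2+\log(1/\beta)},\qquad d_0=16M^2.$$
These depend only on $\rho$. We take $c$ sufficiently small in terms of $\rho$.

**The case $d\le d_0$.** The hypothesis of (a) forces $\varepsilon\le\varepsilon_0(d,\rho)$ and $C_d\varepsilon^{1/d}\le1$. It also gives
$$(2\theta)^{-1/\varepsilon}\le(1+t^{-2})^{-1/2}\le t.$$
So $t\in U$ by Theorem 1. Since $\log(1+t^{-2})\le3\log(\sqrt d/t)$, part (b) follows from (a) after dividing $c$ by $3d_0$.

**The case $d>d_0$, part (a).** Suppose that flows $f,g$ of mass $\alpha$ avoid $t$.

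If $t\ge M$, then $\varepsilon\le2ct^2$. Hence
$$K^2(1+\varepsilon+\log(1/\alpha))\le M^2/4+2cK^2t^2\le t^2,$$
which contradicts Proposition 5.

If $t<M$, choose $n$ with $M\le2^nt<2M\le\sqrt d/2$. The ratio $\log(2M/t)/\log(1+t^{-2})$ is bounded on $(0,M)$. So for small $c$ we have $\varepsilon\le1$ and $2^{n\varepsilon}\le\sqrt{2\alpha}$. Some cube $Q$ of generation $n$ then has
$$a_Q+b_Q\ge2\alpha2^{-n\varepsilon}\ge1+\beta.$$
Both masses are at most $1$, so both are at least $\beta$. But $f^Q,g^Q$ avoid $2^nt$, which contradicts Proposition 5.

**The case $d>d_0$, part (b).** Suppose that $f$ has mass $\alpha$ and that $f,f$ avoid $t$. Choose $n$ with $\sqrt d/4<2^nt\le\sqrt d/2$. The hypothesis gives $\varepsilon\le cd$ and $2^{n\varepsilon}\le e^{cd}$. So some cube of generation $n$ has $a_Q\ge\alpha e^{-cd}$, and
$$K^2(1+\varepsilon+\log(1/a_Q))\le K^2(2+2cd)\le d/16.$$
This contradicts Proposition 5 for the pair $f^Q,f^Q$ and the distance $2^nt$.

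### 6.2 The distance can be avoided

**Part (a).** Suppose $t\ge1/8$ and $C\ge65$. Then $\varepsilon\ge Ct^2\ge t^2+1$, so $t\notin U$ by Theorem 2(b).

If $t<1/8$, choose a power of two $r\in(4t,8t]$. With $\{\cdot\}$ denoting fractional part, put
$$E=\{x\in Q_0:\{x_1/r\}\in[0,\tfrac14]\},\qquad F=\{x\in Q_0:\{x_1/r\}\in[\tfrac12,\tfrac34]\}.$$
These sets are at distance $r/4>t$. The measures $4\cdot1_E\,dx$ and $4\cdot1_F\,dx$ agree with Lebesgue measure on dyadic subcubes of $Q_0$ of side at least $r$. Smaller dyadic cubes have side at most $4t$. So both measures are admissible if $(4t)^{-\varepsilon}\ge4$. This follows from $\varepsilon\ge C/\log(1+t^{-2})$ when $C$ is a large absolute constant.

**Part (b).** Choose a dyadic length $\ell$ with $t/2\le\ell\sqrt d<t$. Then $\ell\le1/32$. Form a graph on the dyadic cubes of side $\ell$ in $Q_0$ by joining distinct cubes at distance at most $t$.

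The neighbours of a cube lie within $3.5\,\ell\sqrt d$ of its centre. A ball of that radius has volume at most $(3.5\sqrt{2\pi e}\,\ell)^d\le(15\ell)^d$. So all degrees are at most $15^d$.

Haxell's theorem [H] states that if a graph of maximum degree $D$ has its vertices partitioned into classes of size at least $2D$, then some independent set contains one vertex from each class. Take as classes the dyadic cubes of side $32\ell$, each of which has $32^d\ge2\cdot15^d$ vertices. Let $E$ be the union of the chosen cubes.

Distances within a chosen cube are less than $t$, and distances between different chosen cubes exceed $t$. So $t\notin\Delta(E,E)$.

The probability measure $32^d1_E\,dx$ agrees with Lebesgue measure on dyadic subcubes of $Q_0$ of side at least $32\ell$. It gives mass at most $32^d\min(\ell^d,|Q|)$ to each smaller dyadic cube $Q$. It is therefore admissible if $32^d\le\ell^{-\varepsilon}$. Since $\ell<t/\sqrt d$ and $\log32<4$, this holds when $\varepsilon\ge4d/\log(\sqrt d/t)$. Then $E$ has content $1$, and $t\notin U_1$. ∎
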